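\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{A constant diameter strengthening of K\H onig's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By K\H onig's theorem, the vertices of a $2$-edge-coloured graph $G$ with independence number $\alpha$ can be covered by at most $\alpha$ monochromatic components. DeBiasio, Gir\~ao, Haxell and Stein showed that the components can be replaced by monochromatic subgraphs of diameter $O(\alpha^2)$, and asked whether the diameter can be bounded independently of $\alpha$.

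We show that it can: the vertices of $G$ can always be covered by at most $\alpha$ monochromatic trees, each of diameter at most $100$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite. We write $\nu(H)$ for the maximum size of a matching in a multigraph $H$, and $\tau(H)$ for the minimum size of a \emph{vertex cover}, that is, a set of vertices meeting every edge. The independence number of a graph $G$ is denoted by $\alpha(G)$. A \emph{$2$-colouring} of $G$ makes each edge red, blue, or both, and a family of subgraphs \emph{covers} $G$ if each vertex of $G$ lies in one of them. A single vertex counts as a monochromatic subgraph.

\begin{theorem}[K\H onig \cite{Kon}]\label{thm:konig}
Every bipartite multigraph $H$ satisfies $\tau(H)=\nu(H)$.
\end{theorem}

Given a $2$-coloured graph $G$, let each vertex of $G$ be an edge joining its red component to its blue component. Matchings in the resulting bipartite multigraph give independent sets in $G$, so Theorem~\ref{thm:konig} implies that $G$ is covered by at most $\alpha(G)$ monochromatic components. These components may have arbitrarily large diameter. Let $f(\alpha)$ be the least $d$ such that every $2$-coloured graph with independence number $\alpha$ is covered by at most $\alpha$ monochromatic subgraphs of diameter at most $d$.

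It is folklore that $f(1)=3$. Extending a conjecture of Mili\'cevi\'c \cite{M} about complete graphs, DeBiasio, Kamel, McCourt and Sheats \cite{DKMS} conjectured that $f(\alpha)$ is always finite, and raised the possibility that it is bounded. They proved $f(2)\le 6$, which Gy\'arf\'as and S\'ark\"ozy \cite{GS} improved to $f(2)\le 4$. Finiteness in general was established by the following result.

\begin{theorem}[DeBiasio, Gir\~ao, Haxell, Stein \cite{DGHS}]\label{thm:DGHS}
For every $\alpha\ge1$ we have $f(\alpha)\le 8\alpha^2+12\alpha+6$.
\end{theorem}

Pokrovskiy \cite{P} later found a general reduction that applies to any number of colours, but it gives a far larger diameter. Gy\'arf\'as and S\'ark\"ozy \cite{GS} obtained diameter $4$ at the price of using $\lfloor 3\alpha/2\rfloor$ subgraphs. To our knowledge, Theorem~\ref{thm:DGHS} has remained the best general bound on $f$. The question of whether $f$ is bounded by an absolute constant is posed in both \cite{DGHS} and \cite{GS}, and we answer it affirmatively.

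\begin{theorem}\label{thm:main}
Every $2$-coloured graph $G$ is covered by at most $\alpha(G)$ monochromatic trees, each of radius at most $50$. In particular, $f(\alpha)\le 100$ for every $\alpha$.
\end{theorem}

This improves on Theorem~\ref{thm:DGHS} for every $\alpha\ge3$, and it is best possible apart from the value of the constant. We do not determine that value; the best known lower bound is still $f(\alpha)\ge3$.

The proof takes a different route from that of \cite{DGHS}. Linear programming duality reduces the problem to finding a large independent set in a graph whose monochromatic balls are small. We find instead a set of twice the required size on which each colour is a matching. The tool for this is a version of K\H onig's theorem in which both vertex classes carry a graph of conflicts (Lemma~\ref{lem:two}). We prove it by nesting two applications of Haxell's alternating tree argument \cite{H1,H2}.

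\section{Proof of Theorem \ref{thm:main}}

We begin with notation. For a set $S$ of vertices of a graph, $N(S)$ is the set of vertices with a neighbour in $S$ (it may intersect $S$), and $N_{\le d}(S)$ is the set of vertices at distance at most $d$ from $S$. A \emph{double star} is a set of the form $N(u)\cup N(v)$, where $uv$ is an edge. The distance between two sets is the least distance between a vertex of one and a vertex of the other. The \emph{width} of a set is the largest distance between two of its vertices, measured in the whole graph. In a $2$-coloured graph, a set is \emph{red-narrow} if it has width at most $50$ in the red graph, and \emph{blue-narrow} is defined likewise. A set is \emph{narrow} if it is red-narrow or blue-narrow.

Most of the work goes into the following statement, from which Theorem~\ref{thm:main} is deduced at the end of the section.

\begin{theorem}\label{thm:density}
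Let $q$ be a positive integer, and let $G$ be a $2$-coloured graph on $n$ vertices in which every narrow set has at most $6q$ vertices. Then $\alpha(G)\ge n/(6q)$.
\end{theorem}

Our first lemma is Haxell's argument \cite{H1,H2}, with linear independence in place of a vertex partition. Aharoni and Berger \cite{AB} proved related results for matroids by topological methods. We give the proof because we need to keep track of spans, and not only of ranks.

Let $\Gamma$ be a graph each of whose vertices has been assigned a vector in some vector space. We use the same name for a vertex and its vector, and write $\spn{S}$ for the span of a vertex set $S$. A set of vertices is \emph{free} if it is independent in $\Gamma$ and its vectors form a linearly independent family. Given a free set $A$ and vertices $x_1,\dots,x_m$, where $m\ge0$, put $A_0=A$ and $D_0=\emptyset$, and for $1\le i\le m$ put
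\[
Z_i=A_{i-1}\cap N(x_i),\qquad A_i=A_{i-1}\setminus Z_i,\qquad D_i=D_{i-1}\cup\{x_i\}\cup Z_i .
\]
We call $(A;x_1,\dots,x_m)$ a \emph{stack} if the following hold for all $1\le i\le m$.
\begin{enumerate}[label={\bfseries(S\arabic*)}]
\item\label{s1} $x_i\notin\spn{A_{i-1}}$,
\item\label{s2} $x_i\notin N(D_{i-1})$,
\item\label{s3} $Z_i\neq\emptyset$ if $i<m$.
\end{enumerate}
The \emph{signature} of the stack is $(|Z_1|,\dots,|Z_m|,\infty)$, and signatures are compared lexicographically. Since $m\le|A|+1$, there are only finitely many stacks. A subspace is \emph{maximal} if it is maximal under inclusion among the spans of free sets. The stack is \emph{optimal} if $\spn{A}$ is maximal and no stack $(A';\dots)$ with $\spn{A'}=\spn{A}$ has a smaller signature. Every maximal subspace is $\spn{A}$ for some optimal stack $(A;\dots)$.

\begin{lemma}\label{lem:one}
Let $(A;x_1,\dots,x_m)$ be an optimal stack, and let $a=|A|-|A_m|$. Then $m\le a$, the set $N(D_m)$ is a union of $a$ double stars, and every vertex outside $N(D_m)$ lies in $\spn{A_m}$.
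\end{lemma}

\begin{proof}
We first show that every $Z_i$ is nonempty. Otherwise $m\ge1$ and $Z_m=\emptyset$. Put $x=x_m$. This vertex has no neighbour in $A_{m-1}$, and by \ref{s2} it has none in $A\setminus A_{m-1}\subseteq D_{m-1}$. Also $x\notin A$, by \ref{s1} and because $A\setminus A_{m-1}\subseteq N(D_{m-1})$. As $\spn{A}$ is maximal, $A\cup\{x\}$ is not free, so $x\in\spn{A}$.

Let $i$ be least with $x\notin\spn{A_i}$; by \ref{s1} we have $1\le i\le m-1$. Then $x$ is a linear combination of $A_{i-1}$ in which some $z\in Z_i$ has a nonzero coefficient. Let $A'=(A\setminus\{z\})\cup\{x\}$, and use primes for the sets defined by $(A';x_1,\dots,x_i)$. By \ref{s2}, $x$ is adjacent to none of $x_1,\dots,x_i$. Hence $Z'_h=Z_h$ for $1\le h<i$, while $Z'_i=Z_i\setminus\{z\}$. For $0\le h<i$ we have $A'_h=(A_h\setminus\{z\})\cup\{x\}$, and so $\spn{A'_h}=\spn{A_h}$ by the choice of $z$. It follows that $A'$ is free with $\spn{A'}=\spn{A}$, and that $(A';x_1,\dots,x_i)$ is a stack of smaller signature. This is a contradiction.

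Thus $m\le\sum_i|Z_i|=a$, and $N(D_m)$ is the union of the $a$ double stars $N(x_i)\cup N(z)$ with $1\le i\le m$ and $z\in Z_i$. Finally, if some vertex $x\notin N(D_m)$ lay outside $\spn{A_m}$, then $(A;x_1,\dots,x_m,x)$ would be a stack of smaller signature.
\end{proof}

We now pass to conflicts on both sides of a bipartite graph. When $\Gamma$ has no edges, the next lemma reduces to K\H onig's theorem.

\begin{lemma}\label{lem:two}
Let $H$ be a bipartite multigraph with classes $X$ and $Y$, and let $\Gamma$ be the disjoint union of a graph $\Gamma_X$ on $X$ and a graph $\Gamma_Y$ on $Y$. Let $k$ be the largest size of a matching in $H$ whose vertex set is independent in $\Gamma$. Then, for some integer $0\le\delta\le k$, there is a vertex cover of $H$ that is the union of $k-\delta$ vertices and at most $3\delta$ double stars of $\Gamma$.
\end{lemma}

\begin{proof}
Following Edmonds \cite{E}, take a real matrix with rows indexed by $X$ and columns by $Y$, whose entries at the pairs adjacent in $H$ are algebraically independent and whose other entries are zero. Write $\rk(A,B)$ for the rank of the submatrix with rows $A\subseteq X$ and columns $B\subseteq Y$. Expanding determinants shows that $\rk(A,B)=\nu(H[A\cup B])$. So $k$ is the maximum of $\rk(A,B)$ over sets $A$ and $B$ that are independent in $\Gamma$.

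For $B\subseteq Y$, a \emph{$B$-stack} is a stack in $\Gamma_X$ when each vertex is assigned its row restricted to $B$. Choose an independent set $B$ of $\Gamma_Y$ and a $B$-stack $\mathcal S=(A;x_1,\dots,x_m)$ with $|A|=k$, so that the signature of $\mathcal S$ is least over all such choices. Put
\[
D=D_m,\qquad a=k-|A_m|,\qquad X'=X\setminus N(D),\qquad X^+=X'\cup D .
\]
These objects, like the signature, depend only on $\mathcal S$ and $\Gamma_X$.

Suppose that $B^*$ is any independent set of $\Gamma_Y$ for which $\mathcal S$ is a $B^*$-stack. With respect to $B^*$, no free set has more than $k$ elements, so $\spn{A}$ is maximal. By our choice of signature, $\mathcal S$ is then an optimal $B^*$-stack. Lemma~\ref{lem:one} therefore shows that
\begin{equation}\label{eq:rows}
\rk(X',B^*)\le k-a\quad\text{for every such }B^*.
\end{equation}
Since $B^*=B$ is allowed, the lemma also shows that $X\setminus X'$ is a union of $a$ double stars, and that $|D|\le a+m\le 2a$. The vertices of $A_m$ have no neighbour in $D$, so $X^+$ contains $A\cup\{x_1,\dots,x_m\}$.

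Next, assign to each vertex of $\Gamma_Y$ its column restricted to $X^+$. The space $\spn{B}$ is spanned by a free subset of $B$, so it lies in a maximal subspace. Hence $\Gamma_Y$ has an optimal stack whose free set $B'$ satisfies $\spn{B}\subseteq\spn{B'}$. By Lemma~\ref{lem:one}, there are an integer $b\ge0$ and a set $Y'$, obtained from $Y$ by deleting $b$ double stars, such that
\begin{equation}\label{eq:cols}
\spn{Y'}\subseteq\spn{B'}\qquad\text{and}\qquad\rk(X^+,Y')\le|B'|-b .
\end{equation}

Because $\spn{B}\subseteq\spn{B'}$, every linear relation among the rows in $X^+$ that holds on the columns $B'$ also holds on the columns $B$. So the rows in $A$ are linearly independent on $B'$, and \ref{s1} holds for $\mathcal S$ with respect to $B'$. Conditions \ref{s2} and \ref{s3} do not involve the vectors. Thus $\mathcal S$ is a $B'$-stack, and \eqref{eq:rows} gives $\rk(X',B')\le k-a$. As $B'$ is free, we deduce that
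\[
|B'|=\rk(X^+,B')\le\rk(X',B')+|D|\le k+a .
\]
Combining these bounds with \eqref{eq:cols}, we obtain
\[
\rk(X',Y')\le\rk(X',B')\le k-a\qquad\text{and}\qquad\rk(X',Y')\le k+a-b .
\]

Let $\delta=k-\rk(X',Y')$. Then $a\le\delta\le k$ and $b\le\delta+a\le2\delta$. By Theorem~\ref{thm:konig}, $H[X'\cup Y']$ has a vertex cover of size $k-\delta$. Every other edge of $H$ meets one of the $a+b\le3\delta$ deleted double stars.
\end{proof}

The next lemma prepares a single colour for an application of Lemma~\ref{lem:two}. To compensate for the factor $3$ there, we need each double star to carry at most a third of the number of vertices allowed in a part.

\begin{lemma}\label{lem:parts}
Let $q$ be a positive integer, and let $F$ be a graph in which every set of width at most $50$ has at most $6q$ vertices. Then there are a partition $X$ of $V(F)$, and a graph $\Gamma_X$ whose vertices are the parts, with the following properties.
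\begin{enumerate}[label={\bfseries(P\arabic*)}]
\item\label{p1} Every part has at most $3q$ vertices.
\item\label{p2} The parts in any double star of $\Gamma_X$ have at most $q$ vertices in total.
\item\label{p3} If $W\subseteq V(F)$ has at most one vertex in each part, and the parts meeting $W$ are independent in $\Gamma_X$, then $F[W]$ has maximum degree at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All distances are taken in $F$. Fix a maximal family of pairwise disjoint sets, each of width at most $6$ and size greater than $q$, and call its members \emph{pieces}. Say that two pieces are \emph{linked} if their distance is at most $2$. A union of $t$ pieces that are connected by links has width at most $6t+2(t-1)=8t-2$. A \emph{group} is the union of the pieces in one component of the graph of links, so distinct groups are at distance at least $3$. A group is \emph{large} if it has more than $3q$ vertices, and \emph{small} otherwise. A small group consists of one or two pieces.

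Let $S$ be a large group, $P$ one of its pieces, and $t\in\{1,2,3\}$. Let $S(P,t)$ be a union of $t$ pieces of $S$ that include $P$ and are connected by links, or $S$ itself if $S$ has fewer than $t$ pieces. In either case $S(P,t)$ has more than $tq$ vertices and width at most $8t-2$. We claim that
\begin{equation}\label{eq:large}
\text{distinct large groups are at distance at least $7$,}
\end{equation}
and that
\begin{equation}\label{eq:small}
\text{no small group is within distance $4$ of two large groups.}
\end{equation}
Indeed, suppose that distinct large groups $S$ and $S'$ have pieces $P$ and $P'$ at distance at most $6$. Then $S(P,3)\cup S'(P',3)$ has more than $6q$ vertices and width at most $22+6+22=50$, which is impossible. Suppose instead that a small group $T$ with $t\in\{1,2\}$ pieces is within distance $4$ of a piece $P$ of $S$ and of a piece $P'$ of $S'$. Then $S(P,3)\cup T\cup S'(P',3-t)$ has more than $6q$ vertices and width at most
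\[
22+4+(8t-2)+4+\bigl(8(3-t)-2\bigr)=50,
\]
which is again impossible.

For each large group $S$, let $K_S$ be the union of $N_{\le2}(S)$ and all small groups within distance $4$ of $S$. The sets $K_S$, together with the small groups not used in them, are called \emph{clusters}. Every piece lies in a cluster. By \eqref{eq:large}, two sets of the form $N_{\le2}(S)$ are at distance at least $3$. The same holds for two small groups, and for $N_{\le2}(S)$ and a small group not used in $K_S$. Together with \eqref{eq:small}, this shows that
\begin{equation}\label{eq:clusters}
\text{distinct clusters are at distance at least $3$.}
\end{equation}

We next check that $|K_S|\le6q$. Form a tree on the pieces in $K_S$ as follows. Take a spanning tree of links inside each group, and for each small group in $K_S$ add one edge joining one of its pieces to a piece of $S$ within distance $4$. Any path in this tree uses at most two of the added edges. So the union of the pieces in a subtree with $t$ nodes has width at most $8t+2$. A subtree with six nodes would give a set of width at most $50$ with more than $6q$ vertices. Hence $K_S$ contains at most five pieces, and their union has width at most $42$. Every vertex of $K_S$ is within distance $2$ of this union, so $K_S$ has width at most $46$, and $|K_S|\le6q$.

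We can now define $X$. For each large group $S$, choose $C_S\subseteq S$ with $|C_S|=3q$, and make $C_S$ and $K_S\setminus C_S$ parts. Every other cluster is a single part. Call the vertices lying in no cluster \emph{outer}, and make each of them a singleton part. Then \ref{p1} holds. The edges of $\Gamma_X$ are the pairs $\{u\},\{v\}$, where $u$ and $v$ are distinct outer vertices at distance at most $2$.

The union of the parts in a double star of $\Gamma_X$ has width at most $6$ and is disjoint from every piece. By the maximality of the family of pieces, it has at most $q$ vertices. This proves \ref{p2}.

For \ref{p3}, suppose that $F[W]$ contains a path on three vertices. These vertices are pairwise at distance at most $2$, so at most one of them is outer. By \eqref{eq:clusters}, two of them lie in the same cluster. They lie in different parts, so this cluster is some $K_S$, and one of the two belongs to $C_S\subseteq S$. But then all three vertices lie in $N_{\le2}(S)\subseteq K_S$, which consists of only two parts. This contradicts the assumption on $W$.
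\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Apply Lemma~\ref{lem:parts} to the red graph and to the blue graph on $V(G)$, obtaining $(X,\Gamma_X)$ and $(Y,\Gamma_Y)$. We regard $X$ and $Y$ as disjoint sets. Let $H$ be the bipartite multigraph with classes $X$ and $Y$ that has, for each $v\in V(G)$, an edge joining the two parts containing $v$. Let $k$ and $\delta$ be as in Lemma~\ref{lem:two}. By \ref{p1}, each vertex of $H$ meets at most $3q$ edges of $H$, and by \ref{p2}, each double star meets at most $q$. Therefore
\[
n\le 3q(k-\delta)+3\delta q=3qk .
\]
By the definition of $k$ and by \ref{p3}, there is a set $W$ of $k$ vertices of $G$ on which both colours have maximum degree at most $1$. Then $G[W]$ is a union of two matchings, so it is bipartite. Hence $\alpha(G)\ge k/2\ge n/(6q)$.
\end{proof}

It remains to turn Theorem~\ref{thm:density} into a cover. The rounding below combines two standard devices: greedy filtering, as used for $k$-centre problems (see \cite{HPST}), and the choice of a random threshold (see \cite{AHK}).

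\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=V(G)$. Consider the linear program that maximises $\mu(V)$ over weightings $\mu\colon V\to\mathbb R_{\ge0}$ with $\mu(S)\le1$ for every narrow set $S$, where $\mu(S)=\sum_{v\in S}\mu(v)$. It is feasible, and it is bounded because singletons are narrow. Let $\mu$ be a rational optimal solution, and choose a positive integer $q$ such that $6q\mu(v)$ is an integer for every $v$.

Form $G'$ by replacing each vertex $v$ with $6q\mu(v)$ copies. Copies of the same vertex are joined in both colours, and copies of distinct vertices are joined in the same colours as their originals. Then $\alpha(G')\le\alpha(G)$. Sending each copy to its original increases neither red nor blue distances. So a narrow set of $G'$ is sent to a narrow set of $G$, and thus has at most $6q$ vertices. Theorem~\ref{thm:density} gives
\[
\mu(V)=\frac{|V(G')|}{6q}\le\alpha(G')\le\alpha(G).
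\]
By duality, there are nonnegative weights on the red-narrow sets and on the blue-narrow sets, with totals $w_R$ and $w_B$ respectively, such that $w_R+w_B\le\alpha(G)$ and
\begin{equation}\label{eq:fractional}
p_R(v)+p_B(v)\ge1\quad\text{for every }v\in V.
\end{equation}
Here $p_R(v)$ is the total weight of the red-narrow sets containing $v$, and $p_B(v)$ is defined likewise.

Go through $V$ in non-increasing order of $p_R$, and select a vertex whenever its red distance to every previously selected vertex exceeds $50$. Let $Q_R$ be the set of selected vertices. Every $v\in V$ is within red distance $50$ of some $z\in Q_R$ with $p_R(z)\ge p_R(v)$. No red-narrow set contains two vertices of $Q_R$, so $\sum_{z\in Q_R}p_R(z)\le w_R$. Define $Q_B$ in the same way for blue.

Choose $t\in(0,1)$ uniformly at random. Take the red ball of radius $50$ around each $z\in Q_R$ with $p_R(z)\ge t$, and the blue ball of radius $50$ around each $z\in Q_B$ with $p_B(z)\ge1-t$. By \eqref{eq:fractional}, every vertex $v$ has $p_R(v)\ge t$ or $p_B(v)\ge1-t$, so these balls cover $V$. Their expected number is at most
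\[
\sum_{z\in Q_R}p_R(z)+\sum_{z\in Q_B}p_B(z)\le w_R+w_B\le\alpha(G).
\]
Fix a value of $t$ for which at most $\alpha(G)$ balls are taken. Breadth-first search trees of these balls, each in the colour of its ball, form the required cover.
\end{proof}

\section{Concluding Remarks}

What remains open for two colours is the best constant. We now know that $3\le f(\alpha)\le100$, and Gy\'arf\'as and S\'ark\"ozy \cite{GS} suggest that $f(\alpha)=3$ may hold for all $\alpha$. This is open even for $\alpha=2$. For covers by trees the diameter must be allowed to be at least $4$, as the colouring of $K_5$ by two $5$-cycles shows. We do not know whether the radius $50$ in Theorem~\ref{thm:main} can be replaced by $2$.

Haxell's argument alone gives diameter $3$ when all components of one colour, say blue, have diameter at most $3$. To see this, apply Lemma~\ref{lem:one} to the red graph, assigning to each vertex the unit vector indexed by its blue component. Free sets are then independent in $G$, and an optimal stack yields a cover by $a$ red double stars and $|A|-a$ blue components.

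Since our constant does not depend on $\alpha$, Theorem~\ref{thm:main} also gives a coarse form of K\H onig's theorem that is uniform in the size of the packing. Given two metrics, join two points in colour $i$ when their distance in the $i$th metric is at most $s$. The theorem then yields the following.

\begin{corollary}
Let two metrics be given on a finite set $V$, let $s>0$, and let $k$ be a positive integer. Then either some $k+1$ points are pairwise at distance greater than $s$ in both metrics, or $V$ is covered by at most $k$ closed balls of radius $50s$, each taken in one of the two metrics.
\end{corollary}

For $r$ colours, Ryser's conjecture predicts a cover by $(r-1)\alpha(G)$ monochromatic components. Counterexamples for large $r$ have recently been announced \cite{O}, but the case $r=3$ is a theorem of Aharoni \cite{A}, and Pokrovskiy \cite{P} showed that in this case the diameters can be bounded in terms of $\alpha(G)$. It would be interesting to know whether an absolute constant suffices there too. Our argument does not extend directly, because with three colours a fractional cover cannot in general be rounded without increasing its size.

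\end{document}
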